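\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Gf}{\mathfrak{G}}
\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\Nf}{\mathfrak{N}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\allowdisplaybreaks

\begin{document}

\title{A Shearer Inequality Approach to Caching\\ with Nonlinear Cache Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In coded caching, $K$ users each store $M$ files' worth of data from a library of $N$ files, and one broadcast then serves all their demands. The Maddah-Ali and Niesen (MAN) scheme needs a load of at most $(N-M)/M$. In large systems this is the best load with uncoded placement, while the published converse bounds for general placement fall short of it by a factor of two. This paper studies that gap when both placement and delivery may be nonlinear.

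First, a converse is proved for every caching code. It turns any Shearer-type inequality satisfied by the caches into a lower bound on the load. The inequality involves neither the demands nor the division of the library into files.

Second, the converse is shown to give $(1-o(1))(N-M)/M$, under arbitrary delivery, for every placement that splits into evenly replicated layers. This covers all placements in which groups of $N/M$ caches jointly hold almost the whole library, however each group encodes it. It also covers all placements that are homomorphic for some group law on the set of libraries.

Whether the MAN load is asymptotically optimal among all placements is not settled here.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{M}{emory} at the edge of a network can be filled while links are idle and used when they are congested. Maddah-Ali and Niesen~\cite{MAN} showed that this memory also lets a single coded transmission serve many users, so that the load stays bounded as users are added.

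Wan, Tuninetti and Piantanida~\cite{WTP} proved that, with at least as many files as users, no placement that copies bits does better than the MAN scheme. The question left open is whether coding inside the caches can help in a large system. \emph{This paper separates that question from the delivery phase, and answers it in the negative for broad classes of nonlinear placements.}

\subsection{Past Work}

\paragraph*{Uncoded placement}
In~\cite{WTP} the delivery phase is viewed as an index coding problem and the acyclic subgraph bound is averaged over demands. The result depends only on the fractions of the library cached by $t$ users, $0\le t\le K$. Yu, Maddah-Ali and Avestimehr~\cite{YMA1} obtained the exact tradeoff for all $N$ and $K$.

\paragraph*{Arbitrary placement}
Coded placement does help when caches are small~\cite{GV}. An entropy form of the acyclic bound limits the gain to a factor of $2.315$~\cite{WBW}, later improved to $2.00884$~\cite{YMA2}. The latter paper also shows that the MAN scheme is optimal as $N\to\infty$ if $K\le5$.

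\paragraph*{Restricted coded placement}
Exact results under linearity have been obtained for three users~\cite{CaoXu,MaTun}. Tuninetti~\cite{Tun} treats possibly nonlinear caches that depend on disjoint rows of the files, which forces $KM\le N$. The present paper concerns the opposite regime, $KM/N\to\infty$.

\paragraph*{Borrowed tools}
The inequalities assumed for the caches extend Shearer's lemma~\cite{CGFS} and are of entropic Brascamp--Lieb type~\cite{CCE}. The layers imitate the Harder--Narasimhan filtration~\cite{HN}, and their definition uses common information in the sense of~\cite{GK,Wyner}. The device of adding one element to a random ensemble comes from the cavity method~\cite{ASS}.

\subsection{Main Contributions}

\begin{table}[t]
\centering
\caption{Lower bounds on the load for $K,N\to\infty$ and $M=N/q$, $q$ an integer. The load $q-1$ is achievable.}
\label{tab:summary}
\begin{tabular}{|l|c|c|}
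\hline
Placement (any delivery) & Bound & Source\\
\hline\hline
Uncoded & $q-1$ & \cite{WTP,YMA1}\\
\hline
Arbitrary & $(q-1)/2$ & \cite{YMA2}\\
\hline
Resolvable, nonlinear & $q-1$ & Section~\ref{sec:layers}\\
\hline
Homomorphic, any group law & $q-1$ & Section~\ref{sec:layers}\\
\hline
Memory sharing of the last two & $q-1$ & Section~\ref{sec:layers}\\
\hline
\end{tabular}
\end{table}

Table~\ref{tab:summary} compares the results with earlier bounds.
\begin{enumerate}
\item \emph{A converse for all codes.} Theorem~\ref{thm:main} bounds the load by the value of any Shearer-type inequality for the caches. Its proof builds, from any delivery scheme, one function of the library about which the average cache has much information, under every fixed conditioning.

\item \emph{Optimality for layered placements.} Theorem~\ref{thm:layers} gives the load $(N-\Gamma)/\Gamma$, up to explicit error terms, where $\Gamma$ measures the memory used by a decomposition of the caches into layers. Theorem~\ref{thm:classes} shows that $\Gamma=M$ is possible for the classes in Table~\ref{tab:summary}. No algebraic relation between the caches and the files is assumed.
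\end{enumerate}
The results are asymptotic and do not cover every placement. Section~\ref{sub:remarks2} says what is missing.

\subsection{Paper Outline}
Section~\ref{sec:model} gives the model and the known results that are used. Section~\ref{sec:converse} proves the general converse, and Section~\ref{sec:layers} applies it. Section~\ref{sec:conclusion} concludes. The lemmas are proved in the appendices.

\section{System Model and Some Known Results}
\label{sec:model}

\subsection{Notation}
Logarithms are in base two, and $[n]:=\{1,\dots,n\}$. For a set $\Sc$ of users, $Z_\Sc:=(Z_k:k\in\Sc)$. The index of a subgroup $\Kf$ in a group $\Gf$ is $|\Gf:\Kf|$.

\subsection{The Caching Problem: Definition}
\begin{itemize}
\item The library $F=(F_1,\dots,F_N)$ consists of independent files, each uniform on a set of $2^B$ elements.
\item User $k\in[K]$ stores $Z_k$, an arbitrary function of $F$ with $H(Z_k)\le MB$, where $0<M\le N$.
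\item For each demand vector $\mathbf d\in[N]^K$ the server sends $X_{\mathbf d}$, an arbitrary function of $F$ with at most $2^{RB}$ values. The number $R$ is the load.
\item For every $\mathbf d$, user $k$ recovers $F_{d_k}$ from $(X_{\mathbf d},Z_k)$ with error probability at most $\epsilon$.
\end{itemize}
With $\eta:=\epsilon+1/B$, Fano's inequality gives
\begin{equation}
H(F_{d_k}\mid X_{\mathbf d},Z_k)\le\eta B\quad\text{for all }\mathbf d,k.
\label{eq:fano}
\end{equation}
The usual definition of achievability has $\eta\to0$. All bounds below hold for each individual code.

\subsection{The Caching Problem: MAN Achievability}
For $M=tN/K$ with $t$ an integer, the MAN scheme has uncoded placement and load $(K-t)/(t+1)$. With memory sharing, its load satisfies~\cite{MAN,YMA2}
\begin{equation}
R_{\rm MAN}\le\frac{N-M}{M}.
\label{eq:man}
\end{equation}

\subsection{The Caching Problem: Acyclic Converse Bound}
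For any ordering of the users, the entropy form of the acyclic bound~\cite{WBW,YMA2} reads
\begin{equation}
(R+K\eta)B\ge\sum_{j=1}^K H(F_{d_j}\mid Z_{[j]},F_{d_1},\dots,F_{d_{j-1}}).
\label{eq:acyclic}
\end{equation}
It is recalled only for comparison.

\subsection{The Mecke Formula}
If $\Pi$ is a Poisson process with finite intensity measure $\Lambda$ and $f\ge0$ is measurable, then~\cite[Ch.~4]{LP}
\begin{equation}
\E\sum_{\rho\in\Pi}f(\rho,\Pi\setminus\{\rho\})=\int\E f(\rho,\Pi)\,\Lambda(d\rho).
\label{eq:mecke}
\end{equation}

\section{Converse Bound for Arbitrary Cache Placement}
\label{sec:converse}

\subsection{Theorem Statement}
For functions $U$ and $V$ of the library, define
\begin{align}
c(V|U)&:=\frac1K\sum_{k=1}^K I(Z_k;V\mid U),\\
h(U)&:=\frac1{KNB}\sum_{k=1}^K H(F\mid Z_k,U)\in[0,1].
\end{align}
Thus $c(V|U)$ is the information that an average cache has about $V$ once $U$ is known. The quantity $h(U)$ is the fraction of the library that an average user still lacks after learning $U$.

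\begin{defn}
\label{def:shearer}
A \emph{Shearer system with slack $\delta\ge0$} is a finite list of weights $\beta_i\ge0$ and functions $U_i$ of $F$ such that
\begin{equation}
\sum_i\beta_i\,c(V|U_i)\le H(V)+\delta NB
\label{eq:shearer}
\end{equation}
for every function $V$ of $F$. Its \emph{value} is $\sum_i\beta_ih(U_i)$.
\end{defn}

\begin{thm}
\label{thm:main}
Consider any caching code and any Shearer system with slack $\delta$ for its placement. Let $b\ge\max\{1,\sum_i\beta_i\}$ and $w:=\min\{K/b,\,(N/b^2)^{1/3}\}$. Then
\begin{equation}
R\ge\sum_i\beta_ih(U_i)-b\Big(\eta+\frac{16}{\sqrt w}+4\sqrt\delta\Big).
\label{eq:main}
\end{equation}
\end{thm}

The following example shows how the theorem is used and why it holds.

\subsection{An Example}
Let $M=N/q$, and split the users into classes of $q$ users. Each class chooses its own bijection from the libraries to the $q$-tuples of $MB$-bit strings, and gives one string to each of its members. The bijections are arbitrary, so caches from different classes can depend on each other in complicated ways.

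The acyclic bound can be weak here. Suppose that each file is encoded by a $[K,q]$ maximum distance separable code and that user $k$ stores the $k$-th symbol of every file. Then any $q$ caches determine the library, and the right side of~\eqref{eq:acyclic} is at most $B\sum_{j\le q}(1-j/q)=B(q-1)/2$.

Whatever the bijections, the caches within a class are independent. Their mutual informations with any $V$ therefore add up to at most $H(V)$. Averaging over classes gives
\begin{equation}
q\cdot\frac1K\sum_k I(Z_k;V)\le H(V).
\label{eq:ex}
\end{equation}
This is a Shearer system with one weight $q$, a constant $U$, no slack, and value $q-1$. Theorem~\ref{thm:main} gives $R\ge q-1-o(1)$ as $K,N\to\infty$ and $\eta\to0$.

To see why, let $V$ consist of a small pool of files and of $n$ transmissions. In each transmission most users ask for a file of the pool, and the others ask for random files. The pool is negligible, so $H(V)\lesssim nRB$.

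A single transmission says little about the file requested by a typical user, because it is short and there are many users. Yet the transmission and the cache together determine that file. Hence, given the file, the transmission shares about $(1-1/q)B$ bits with the cache. If these amounts add up over the $n$ transmissions, then~\eqref{eq:ex} yields $R\gtrsim q-1$. The work in the proof is to choose the demands so that they do add up, although pool files are requested many times.

\subsection{Proof of Theorem~\ref{thm:main}}
The next lemma is proved in Appendix~\ref{app:test}. The essential point is that $V_\Omega$ does not depend on $U$.

\begin{lem}
\label{lem:test}
Fix a caching code, integers $1\le s\le L\le K$, and a real $n>0$. There is a random choice $\Omega$, independent of $F$, of a function $V_\Omega$ of the library such that
\begin{equation}
\E\,H(V_\Omega)\le(L^2+nR)B
\label{eq:size}
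\end{equation}
and, for every function $U$ of $F$,
\begin{equation}
\E\,c(V_\Omega|U)\ge nB\,(h(U)-\xi),
\label{eq:gain}
\end{equation}
where
\begin{equation}
\xi:=\eta+\frac{s-1}{2L}+\frac{2R}{s}+\frac{L^2+L+3nR}{N}.
\label{eq:xi}
\end{equation}
Entropies are computed for fixed $\Omega$, and $\E$ averages over $\Omega$.
\end{lem}

The value of the system is at most $b$. So~\eqref{eq:main} is trivial if $R>b$ or $w<1$, and we assume $R\le b$ and $w\ge1$. Apply~\eqref{eq:shearer} to $V_\Omega$, average over $\Omega$, use Lemma~\ref{lem:test} and divide by $nB$. This gives
\begin{equation}
R\ge\sum_i\beta_ih(U_i)-b\,\xi-\frac{L^2+\delta N}{n}.
\label{eq:pre}
\end{equation}
Choose
\[
L=\lceil wb\rceil,\quad s=\lceil b\sqrt w\,\rceil,\quad n=w^{5/2}b+\sqrt\delta\,N/b.
\]
Then $1\le s\le L\le K$ and $wb\le L\le2wb$. Using $R\le b$ and $w^3b^2\le N$, we get
\begin{gather*}
\frac{s-1}{2L}\le\frac1{2\sqrt w},\qquad
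\frac{2R}{s}\le\frac2{\sqrt w},\qquad
\frac{L^2+L}{N}\le\frac6{\sqrt w},\\
\frac{3nR}{N}\le\frac3{\sqrt w}+3\sqrt\delta,\qquad
\frac{L^2+\delta N}{n}\le\frac{4b}{\sqrt w}+b\sqrt\delta.
\end{gather*}
Substituting these bounds into~\eqref{eq:pre} proves~\eqref{eq:main}.\hfill$\square$

\subsection{Remarks}

\paragraph{On the acyclic bound}
For each $j\le m$ and each $(k_1,\dots,k_{j-1})\in[K]^{j-1}$, give weight $K^{-(j-1)}$ to $U=(Z_{k_1},\dots,Z_{k_{j-1}})$. By the chain rule this is a Shearer system without slack, for every placement. Its value is at least $m-m(m+1)M/(2N)$. Up to the error term, Theorem~\ref{thm:main} thus contains the bound used in~\cite{YMA2} for large libraries.

\paragraph{On the role of the files}
Definition~\ref{def:shearer} treats $F$ as a single random variable. If the placement is composed with any permutation of the $2^{NB}$ libraries, its Shearer systems and their values are carried along unchanged. The same invariance holds for the hypotheses of the next section.

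\section{Optimality of the MAN Load for Layered Placements}
\label{sec:layers}

\subsection{Theorem Statement}
The converse in~\cite{WTP} sorts the bits of the library by the number of users that store them. The next definition does the same without referring to bits.

\begin{defn}
\label{def:layering}
A \emph{layering} of a placement consists of
\begin{itemize}
\item functions $U_0,\dots,U_p$ of $F$, where $U_0$ is constant, $U_{i-1}$ is a function of $U_i$, and $U_p$ determines $F$;
\item a function $Z_{k,i}$ of $U_i$, for each $k\in[K]$ and $i\in[p]$;
\item slopes $\lambda_1\ge\dots\ge\lambda_p\ge0$ and numbers $e_i\ge0$,
\end{itemize}
such that, for every $i\in[p]$ and every finite random variable $V$ jointly distributed with $F$,
\begin{equation}
\frac1K\sum_kI(Z_{k,i};V|U_{i-1})\le\lambda_iI(U_i;V|U_{i-1})+e_i.
\label{eq:layer}
\end{equation}
Its \emph{cost} is $\sum_i\lambda_iH(U_i|U_{i-1})$. Its \emph{defect} is $\sum_i(a_i+e_i)$, where
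\begin{equation}
a_i:=\frac1K\sum_kI(Z_k;U_i\mid Z_{k,i},U_{i-1}).
\end{equation}
\end{defn}

When $a_i=0$, the variable $Z_{k,i}$ accounts for everything that cache $k$ knows about layer $i$. Inequality~\eqref{eq:layer} says that no part of the layer is replicated in more than a fraction $\lambda_i$ of the caches. Every placement has a layering without defect, for instance $p=1$, $Z_{k,1}=Z_k$ and $\lambda_1=1$. What matters is how small the cost can be.

\begin{thm}
\label{thm:layers}
Consider any caching code whose placement has a layering with cost at most $\Gamma B$ and defect at most $\delta\Gamma B$, where $0<\Gamma\le N$. Then
\begin{equation}
R\ge\frac{N-\Gamma}{\Gamma}-\frac{2N}{\Gamma}\Big(\eta+\frac{16}{\sqrt w}+7\sqrt\delta\Big),
\label{eq:layers}
\end{equation}
where $w:=\min\{K\Gamma/(2N),\,(\Gamma^2/(4N))^{1/3}\}$.
\end{thm}

\begin{thm}
\label{thm:classes}
\begin{enumerate}
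\item \emph{(Resolvable placement.)} Suppose that a random set $\Sc$ of users, independent of $F$, contains each user with probability $N/(KM)$ and satisfies $\E\,H(F|Z_\Sc)\le\delta NB$. Then there is a layering with cost $MB$ and defect at most $\delta MB$.

\item \emph{(Homomorphic placement.)} Suppose that the set of libraries has some group law for which each $Z_k$ is the coset of $F$ modulo a normal subgroup. Then there is a layering with cost at most $MB$ and no defect.

\item \emph{(Memory sharing.)} Suppose that $F$ is in bijection with an independent pair $(F',F'')$ and that $Z_k=(Z'_k,Z''_k)$, with $Z'_k$ a function of $F'$ and $Z''_k$ a function of $F''$. Then any layerings of the two parts combine into a layering whose cost and defect are the sums of theirs.
\end{enumerate}
\end{thm}

The group in part~2 need not be abelian or respect the files. Uncoded and linear placements are special cases. In part~3 the delivery may code jointly across the two parts.

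\begin{cor}
\label{cor:opt}
Consider a sequence of codes with $\eta\to0$, $KM/N\to\infty$, $M^2/N\to\infty$ and $\limsup M/N<1$. If the placements have layerings with cost at most $MB$ and defect $o(MB)$, then
\begin{equation}
R\ge(1-o(1))\,\frac{N-M}{M}\ge(1-o(1))\,R_{\rm MAN}.
\end{equation}
\end{cor}

The corollary is Theorem~\ref{thm:layers} with $\Gamma=M$, combined with~\eqref{eq:man}. The MAN placement is homomorphic, so the bound is attained within the class. The conditions on $K$, $N$ and $M$ hold whenever $M/N\in(0,1)$ is fixed and $K,N\to\infty$, at any relative speed.

\subsection{Proof of Theorem~\ref{thm:layers}}
The following lemma is proved in Appendix~\ref{app:step}.

\begin{lem}
\label{lem:step}
For every layering, every $i\in[p]$ and every function $V$ of $F$,
\begin{equation}
c(V|U_{i-1})-c(V|U_i)\le\lambda_iI(U_i;V|U_{i-1})+a_i+e_i.
\label{eq:step}
\end{equation}
\end{lem}

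We may assume $\delta\le1$, since otherwise the right side of~\eqref{eq:layers} is negative. Put $\gamma:=\Gamma/N$, $b:=2/\gamma$ and $x_i:=H(U_i|U_{i-1})/(NB)$. Then
\begin{equation}
\sum_ix_i=1,\qquad\sum_i\lambda_ix_i\le\gamma.
\label{eq:moments}
\end{equation}
Let $b_0:=0$ and $b_i:=\min\{1/\lambda_i,\,b\}$, with $1/0=\infty$. The $b_i$ are nondecreasing, so the weights $\beta_i:=b_i-b_{i-1}$ are nonnegative. Their sum is at most $b$.

Multiply~\eqref{eq:step} by $b_i$ and sum over $i$. On the left, sum by parts using $c(V|U_p)=0$. On the right, use $b_i\lambda_i\le1$ and the chain rule. The result is
\[
\sum_i\beta_i\,c(V|U_{i-1})\le H(V)+b\,\delta\Gamma B=H(V)+2\delta NB.
\]
So the pairs $(\beta_i,U_{i-1})$ form a Shearer system with slack $2\delta$.

To find its value, take $V=F$ in~\eqref{eq:step} and sum over the layers $j\ge i$. This gives
\[
\frac1K\sum_kH(Z_k|U_{i-1})\le NB\sum_{j\ge i}\lambda_jx_j+\delta\Gamma B.
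\]
Since $H(F|Z_k,U_{i-1})=H(F|U_{i-1})-H(Z_k|U_{i-1})$, it follows that $h(U_{i-1})\ge\sum_{j\ge i}x_j(1-\lambda_j)-\delta\gamma$. Hence
\begin{equation}
\sum_i\beta_ih(U_{i-1})\ge\sum_jx_j\,b_j(1-\lambda_j)-b\delta.
\label{eq:value}
\end{equation}

Let $T(\lambda):=2/\gamma-1-\lambda/\gamma^2$. We claim that
\[
\min\{1/\lambda,b\}(1-\lambda)\ge T(\lambda)\quad\text{for all }\lambda\ge0.
\]
For $\lambda\ge1/b$ the difference of the two sides is $(\lambda-\gamma)^2/(\lambda\gamma^2)\ge0$. On $[0,1/b]$ the difference is affine, equals $1$ at $0$, and is nonnegative at $1/b$. This proves the claim.

As $T$ is affine and decreasing,~\eqref{eq:moments} shows that the sum on the right of~\eqref{eq:value} is at least $T(\gamma)=(N-\Gamma)/\Gamma$. Now apply Theorem~\ref{thm:main} and note that $4\sqrt{2\delta}+\delta\le7\sqrt\delta$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:classes}}

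\emph{Part 1.} For a fixed set $\Sc$ and any $V$,
\begin{align*}
\sum_{k\in\Sc}I(Z_k;V)&\le|\Sc|MB-H(Z_\Sc|V)\\
&\le|\Sc|MB-H(Z_\Sc)+I(F;V).
\end{align*}
We have $\E|\Sc|=N/M$ and $\E\,H(Z_\Sc)\ge(1-\delta)NB$. Averaging over $\Sc$ and multiplying by $M/N$ gives
\[
\frac1K\sum_kI(Z_k;V)\le\frac MN\,I(F;V)+\delta MB.
\]
This is~\eqref{eq:layer} for the single layer $U_1=F$, with $Z_{k,1}=Z_k$, $\lambda_1=M/N$ and $e_1=\delta MB$. Moreover $a_1=0$.

\emph{Part 2.} We use the following lemma. Results of this type are known~\cite{CDKSY,BJ}; Appendix~\ref{app:group} gives a short proof.

\begin{lem}
\label{lem:group}
Let $\pi_1,\dots,\pi_K$ be homomorphisms defined on a finite group $\Gf$, and let $\lambda\ge0$. Suppose that $\frac1K\sum_k\log|\pi_k(\Kf)|\ge\lambda\log|\Kf|$ for every normal subgroup $\Kf$. Then $\frac1K\sum_kH(\pi_k(A))\ge\lambda H(A)$ for every random variable $A$ with values in $\Gf$.
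\end{lem}

Let $\Gf$ be the group of libraries, and let $Z_k=F\Nf_k$ with $\Nf_k$ normal. We build a chain of normal subgroups $\Gf=\Kf_0\supsetneq\dots\supsetneq\Kf_p=\{1\}$ from the bottom. Given $\Kf_i\ne\Gf$, let $\Kf_{i-1}$ minimize
\begin{equation}
\frac{\frac1K\sum_k\log|\Nf_k\Kf:\Nf_k\Kf_i|}{\log|\Kf:\Kf_i|}
\label{eq:ratio}
\end{equation}
over the normal subgroups $\Kf\supsetneq\Kf_i$ of $\Gf$, and call the minimum $\lambda_i$. For $i\ge2$, the ratio~\eqref{eq:ratio} at $\Kf=\Kf_{i-2}$ is a weighted average of $\lambda_{i-1}$ and $\lambda_i$ with positive weights. It is at least $\lambda_i$, so $\lambda_{i-1}\ge\lambda_i$.

Put $U_i:=F\Kf_i$ and $Z_{k,i}:=F\Nf_k\Kf_i$. Then $Z_{k,i}$ is a function of $U_i$ and also of $Z_k$. The identity $|\Nf_k\Kf_i|\,|\Nf_k\cap\Kf_i|=|\Nf_k|\,|\Kf_i|$ says that $I(Z_k;U_i|Z_{k,i})=0$. Since $U_{i-1}$ is a function of $U_i$, this gives $a_i=0$.

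By the choice of $\lambda_i$, Lemma~\ref{lem:group} applies to the maps $\Gf/\Kf_i\to\Gf/\Nf_k\Kf_i$ with $\lambda=\lambda_i$. Apply it to the law of $U_i$ given each value of $(U_{i-1},V)$, and average:
\[
\frac1K\sum_kH(Z_{k,i}|U_{i-1},V)\ge\lambda_iH(U_i|U_{i-1},V).
\]
For constant $V$ equality holds, because $\Kf_{i-1}$ attains the minimum in~\eqref{eq:ratio}. Subtracting the inequality from this equality gives~\eqref{eq:layer} with $e_i=0$. The cost telescopes to $\frac1K\sum_k\log|\Gf:\Nf_k|=\frac1K\sum_kH(Z_k)\le MB$.

\emph{Part 3.} Interleave the two lists of layers by decreasing slope. A step taken from the first list passes from $(U'_{i-1},U''_j)$ to $(U'_i,U''_j)$. Assign to it $Z'_{k,i}$, $\lambda'_i$ and $e'_i$.

Apply~\eqref{eq:layer} for the first layering to the variable $(V,U''_j)$. As $U''_j$ is independent of $F'$, it can be moved into the conditioning on both sides. This is~\eqref{eq:layer} for the combined step. By the same independence, the step contributes $\lambda'_iH(U'_i|U'_{i-1})$ to the cost and $a'_i+e'_i$ to the defect. Steps from the second list are symmetric.\hfill$\square$

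\subsection{Remarks}
\label{sub:remarks2}

\paragraph{On uncoded placement}
Take as layers the sets of bits cached by exactly $t$ users, in decreasing order of $t$. Shearer's lemma gives~\eqref{eq:layer} with slope $t/K$ and no defect. If $x_t$ is the fraction of such bits, the sum in~\eqref{eq:value} is $\sum_tx_t(K-t)/t$, truncated for small $t$. This is the large-system form of the bound $\sum_tx_t(K-t)/(t+1)$ of~\cite{WTP}.

\paragraph{On resolvable placement}
The name follows the resolvable designs used in~\cite{TR} to build uncoded schemes with $M=N/q$ and load $q-1$. Those schemes satisfy part~1 of Theorem~\ref{thm:classes} with $\delta=0$. They remain asymptotically optimal when every parallel class is allowed its own nonlinear encoding of the library.

\paragraph{On what remains open}
A layering whose cost is close to $MB$ needs each cache to have a common part with each layer. Two random variables can share much information and have no common part~\cite{GK}, and we do not claim that every placement has such a layering.

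Theorem~\ref{thm:main} does not need one. To settle the general problem for fixed $M/N$, it would suffice to find, for any $K$ functions of entropy at most $MB$, a Shearer system with bounded total weight, vanishing slack and value $(N-M)/M-o(1)$. We do not know whether this is always possible.

\section{Conclusion}
\label{sec:conclusion}

This paper bounded the load of every caching code by Shearer-type inequalities for its caches. These inequalities close the factor-two gap in large systems for resolvable placements, for homomorphic placements under any group law, and for memory sharing among them, with no restriction on delivery. For fixed $M/N$, a scheme that beats the MAN load by a constant factor must use caches that have no layering of cost at most $MB$ and negligible defect. Whether such a scheme exists is left open.

\appendices

\section{Proof of Lemma~\ref{lem:test}}
\label{app:test}

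\paragraph{The ensemble of demands}
Split the users into $L$ groups, each of size at most $\lceil K/L\rceil\le2K/L$. Users of the same group will always make the same demand.

Let $\omega$ be the law of a random set $\Ac\subseteq[L]$ whose size is uniform on $\{L-s+1,\dots,L\}$ and which is uniform given its size. Each $r\in[L]$ belongs to $\Ac$ with probability $1-(s-1)/(2L)$.

The design $\Omega$ is drawn as follows, with all choices independent.
\begin{itemize}
\item Group $r$ receives $m_r$ \emph{labels}, where $m_r$ is Poisson with mean $L$. Each label is assigned a uniform file index in $[N]$. Repeated indices are allowed.
\item For each $\Ac\subseteq[L]$ and each choice of one label from every group in $\Ac$, \emph{rounds} arrive as a Poisson process on $[0,1]$ with rate $n\,\omega(\Ac)L^{-|\Ac|}$.
\item In such a round, each group in $\Ac$ demands the file of its chosen label. Each other group demands a new uniform file index.
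\end{itemize}
Let $V_\Omega$ consist of the files of all labels and the transmissions of all rounds. The expected numbers of labels and rounds are $L^2$ and $n$. This proves~\eqref{eq:size}.

\paragraph{Adding one label}
Define an extended design by the same rules, except that group $r$ has one extra label $*_r$, with uniform index $d^*_r$. For $\Ac\subseteq[L]$, let $\Omega_\Ac$ be obtained from it by deleting the labels $*_r$ with $r\notin\Ac$ and all rounds that use one of them. Then $\Omega_\emptyset$ has the law of $\Omega$, and $\Omega_\Ac$ is independent of $(d^*_r:r\notin\Ac)$.

For $\theta\in[0,1]$, let $C_\theta(\Ac)$ consist of the files of the labels of $\Omega_\Ac$ and the transmissions of its rounds before time $\theta$. Let $X^*$ be the transmission for the demand in which group $r$ asks for file $d^*_r$, for every $r\in[L]$.

The extended design has on average $L^2+L$ labels and at most $n(1+1/L)^L\le3n$ rounds. Hence, for all $\theta$ and $\Ac$,
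\begin{equation}
\E\,H(C_\theta(\Ac))\le(L^2+L+3nR)B.
\label{eq:context}
\end{equation}

Fix $U$ and a user $k$. We claim that
\begin{align}
&\E\,I(Z_k;V_\Omega|U)\nonumber\\
&\quad\ge n\int_0^1\sum_\Ac\omega(\Ac)\,\E\,I(Z_k;X^*\mid C_\theta(\Ac),U)\,d\theta.
\label{eq:palm}
\end{align}
For fixed $\Omega$, reveal the files of the labels and then the transmissions in order of arrival. By the chain rule, $I(Z_k;V_\Omega|U)$ is at least the sum over the rounds of
\[
I(Z_k;\text{transmission}\mid\text{all earlier data},\,U).
\]

Condition on the labels and apply~\eqref{eq:mecke} to the process of rounds. The expected sum becomes an integral over $\theta$ and a sum over $\Ac$, with weight $n\,\omega(\Ac)L^{-|\Ac|}$, of the terms of one test round for each choice of labels. Labels within a group are exchangeable. So the sum over choices can be replaced by $\prod_{r\in\Ac}m_r$ times the term that uses the last label of each group in $\Ac$.

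The Poisson law satisfies
\[
\frac mL\,\Pr[m_r=m]=\Pr[m_r+1=m].
\]
Weighting by $\prod_{r\in\Ac}(m_r/L)$ therefore amounts to adding one label to each group in $\Ac$, which turns $\Omega$ into $\Omega_\Ac$. The test round uses the added labels. Its demands outside $\Ac$ are uniform and independent of $\Omega_\Ac$, so they can be taken to be the $d^*_r$. This proves~\eqref{eq:palm}.

\paragraph{Using the decoder}
Fix $\theta$. Let user $k$ belong to group $r$, and let $\Ac\ni r$. Write
\[
C:=C_\theta(\Ac),\quad C^-:=C_\theta(\Ac\setminus\{r\}),\quad d:=d^*_r.
\]
For a fixed design, $C$ determines both $C^-$ and $F_d$. Therefore
\begin{align}
&I(Z_k;X^*|C,U)\nonumber\\
&=I(Z_k,C;X^*|C^-,U)-I(C;X^*|C^-,U)\nonumber\\
&\ge I(F_d;X^*|Z_k,C^-,U)-I(C;X^*|C^-,U)\nonumber\\
&\ge H(F_d|Z_k,C^-,U)-\eta B-I(C;X^*|C^-,U),
\label{eq:decode}
\end{align}
where the last step is~\eqref{eq:fano}.

The index $d$ is uniform and independent of the design $\Omega_{\Ac\setminus\{r\}}$ that defines $C^-$. By subadditivity of entropy over the $N$ files,
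\begin{align}
\E\,H(F_d|Z_k,C^-,U)&\ge\frac1N\,\E\,H(F|Z_k,C^-,U)\nonumber\\
&\ge\frac{H(F|Z_k,U)-\E\,H(C^-)}{N}.
\label{eq:fresh}
\end{align}

\paragraph{Averaging over the users}
Define
\[
G(\Ac):=\E\,H(X^*\mid C_\theta(\Ac),U)\in[0,RB].
\]
The variable $X^*$ does not depend on $\Ac$. Hence
\[
\E\,I(C;X^*|C^-,U)=G(\Ac\setminus\{r\})-G(\Ac)\ge0.
\]
Let $G_a$ be the average of $G$ over the sets of size $a$. It is nonincreasing in $a$. Removing a uniform element from a uniform set of size $a$ leaves a uniform set of size $a-1$, so
\begin{align*}
&\sum_\Ac\omega(\Ac)\sum_{r\in\Ac}\big(G(\Ac\setminus\{r\})-G(\Ac)\big)\\
&\qquad=\frac1s\sum_{a=L-s+1}^La\,(G_{a-1}-G_a)\le\frac{L}{s}\,RB.
\end{align*}
Each group holds at most a fraction $2/L$ of the users. Thus the last term of~\eqref{eq:decode}, averaged over $k$ and $\Ac$, is at most $2RB/s$.

In~\eqref{eq:palm}, discard the nonnegative terms in which the group of user $k$ is not in $\Ac$. Bound the other terms by~\eqref{eq:decode}, \eqref{eq:fresh} and~\eqref{eq:context}, and average over $k$. We obtain
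\begin{align*}
\frac{\E\,c(V_\Omega|U)}{nB}\ge{}&\Big(1-\frac{s-1}{2L}\Big)h(U)-\eta\\
&-\frac{2R}{s}-\frac{L^2+L+3nR}{N}.
\end{align*}
Since $h(U)\le1$, this implies~\eqref{eq:gain}.\hfill$\square$

\section{Proof of Lemma~\ref{lem:step}}
\label{app:step}

Both $Z_{k,i}$ and $U_{i-1}$ are functions of $U_i$. Hence
\begin{align*}
I(Z_k;V|U_{i-1})
&\le I(Z_{k,i};V|U_{i-1})+I(Z_k;V|Z_{k,i},U_{i-1})\\
&\le I(Z_{k,i};V|U_{i-1})+I(Z_k;U_i,V|Z_{k,i},U_{i-1})\\
&=I(Z_{k,i};V|U_{i-1})+I(Z_k;U_i|Z_{k,i},U_{i-1})\\
&\qquad+I(Z_k;V|U_i).
\end{align*}
Average over $k$ and apply~\eqref{eq:layer} to the first term.\hfill$\square$

\section{Proof of Lemma~\ref{lem:group}}
\label{app:group}

The proof is a convolution argument of the kind used in~\cite{GN} to identify extremal laws. Put
\[
\Phi(A):=\frac1K\sum_kH(\pi_k(A))-\lambda H(A).
\]
By compactness, $\Phi$ attains a minimum $\Phi_0$ over the laws on $\Gf$. Translation and conjugation do not change $\Phi$.

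Let $A$ and $A'$ be independent minimizers. Then
\[
H(A)+H(A')=H(AA')+H(A|AA'),
\]
and, for every $k$,
\begin{align*}
&H(\pi_k(A))+H(\pi_k(A'))\\
&\qquad=H(\pi_k(AA'))+H(\pi_k(A)\mid\pi_k(AA'))\\
&\qquad\ge H(\pi_k(AA'))+H(\pi_k(A)\mid AA').
\end{align*}
Every conditional law of $A$ given $AA'$ has $\Phi\ge\Phi_0$. Combining these relations gives $2\Phi_0\ge\Phi(AA')+\Phi_0$. So $AA'$ is also a minimizer.

Translate a minimizer so that its support contains the identity, and multiply together independent copies of all its conjugates. The product is a minimizer whose support contains the identity and generates a normal subgroup $\Kf$. Its convolution powers are minimizers, and they converge to the uniform law on $\Kf$. By continuity and the hypothesis,
\[
\Phi_0=\frac1K\sum_k\log|\pi_k(\Kf)|-\lambda\log|\Kf|\ge0,
\]
which proves the lemma.\hfill$\square$

\end{document}
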